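# Parabolic bosonization of $U_q(\widehat{sl}(M|N))$ for an arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize the quantum affine superalgebra $U_q(\widehat{sl}(M|N))$ by the currents of an arbitrary Levi subalgebra and free fields for the remaining roots. The formulas hold for every level and every parity sequence. For the even subalgebra, $MN+1$ bosons suffice. We prove that the construction sends an irreducible highest weight module, generically twisted, to an irreducible module, and we obtain its character.

## 1. Introduction

Free field realizations reduce questions about solvable models to computations with oscillators. The Wakimoto realization [1] was $q$-deformed for $\widehat{sl}(2)$ in [2], and for $\widehat{sl}(N)$ and $\widehat{sl}(2|1)$ in [3]. Kojima obtained a bosonization of $U_q(\widehat{sl}(N|1))$ for an arbitrary level [4], and later one of $U_q(\widehat{sl}(M|N))$ for the standard parity sequence [5]. All these realizations are attached to a Borel subalgebra.

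At $q=1$ there is a realization for every parabolic subalgebra, in which the Levi subalgebra acts on an arbitrary smooth module of shifted level [6, 7]. For superalgebras of type I, the case of the even subalgebra is the free fermion realization [8]. As far as we know, no $q$-analogue has been given for a general Levi subalgebra.

We construct this analogue for $U_q(\widehat{sl}(M|N))$, including the cases $N=0$ and $M=N$. When the Levi subalgebra is the Cartan subalgebra, we get bosonizations with the fields of [3, 4, 5], now for every parity sequence. Sections 2 and 3 state the results, and Sections 4 and 5 prove them.

## 2. Bosonization of $U_q(\widehat{sl}(M|N))$

### 2.1 Drinfeld generators

Fix $q$ with $0<|q|<1$ and a value of $\log q$. Brackets $[X,Y]$ are supercommutators. We put $\delta(x)=\sum_{r\in\mathbf Z}x^r$ and
$$\langle u\rangle=q^u-q^{-u},\quad [u]=\frac{\langle u\rangle}{\langle1\rangle},\quad G_u(x)=\frac{q^ux-1}{x-q^u},\quad \pi_u(x)=x^{1/2}(1-q^u/x).$$

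Let $\nu_1,\dots,\nu_{M+N}$ be any sequence of $M$ signs $+1$ and $N$ signs $-1$. Put $I=\{1,\dots,M+N-1\}$ and
$$A_{ij}=(\nu_i+\nu_{i+1})\delta_{ij}-\nu_i\delta_{i,j+1}-\nu_{i+1}\delta_{i+1,j},\qquad (-1)^{|i|}=\nu_i\nu_{i+1}.$$
Fix the level $k\in\mathbf C$ and put $\kappa=k+M-N$.

Let $J\subset I$. Cutting $\{1,\dots,M+N\}$ between $i$ and $i+1$ for all $i\notin J$ divides it into *blocks*. Let $g_a$ be the sum of the signs in the block containing $a$, and put $k_j=\kappa-g_j$. Define a symmetric matrix $C$ by
$$\begin{aligned}
C_{ii}&=q^{2g_i}\langle A_{ii}\rangle&&(i\in J),\\
C_{ii}&=q^{2g_i-\nu_i}\langle\nu_i\rangle+q^{2g_{i+1}-\nu_{i+1}}\langle\nu_{i+1}\rangle-\langle1\rangle^2&&(i\notin J),\\
C_{ij}&=q^{2g_j}\langle A_{ij}\rangle+q^{g_j}\langle1\rangle^2&&(i<j,\ \{i+1,\dots,j\}\text{ a block}),\\
C_{ij}&=q^{2g_j}\langle A_{ij}\rangle&&(\text{all other } i<j).
\end{aligned}\tag{2.1}$$
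For two pairs of series $Z_1^\pm,Z_2^\pm$ we write $(Z_1|Z_2)=P(q)$ if
$$Z_1^+(z)Z_2^-(w)=\exp\Big(\sum_{r>0}\frac{P(q^r)}{r}\frac{w^r}{z^r}\Big)Z_2^-(w)Z_1^+(z).$$

The *Levi algebra* $U_J$ is generated by the modes of $e_j(z)=\sum_r e_{j,r}z^{-r}$ and $f_j(z)=\sum_r f_{j,r}z^{-r}$ $(j\in J)$, of parity $|j|$, and of
$$K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\langle1\rangle\sum_{r>0}h_{i,\pm r}z^{\mp r}\Big)\qquad(i\in I).$$
The series $K_i^\pm$ with equal signs commute, and
$$(K_i|K_j)=q^{-2\kappa}C_{ij}-\langle A_{ij}\rangle,\tag{2.2}$$
$$K_i^\pm(z)e_j(w)=G_{A_{ij}}(q^{\pm k_j}z/w)\,e_j(w)K_i^\pm(z),\tag{2.3}$$
$$K_i^\pm(z)f_j(w)=G_{A_{ij}}(z/w)^{-1}f_j(w)K_i^\pm(z),\tag{2.4}$$
$$[e_i(z),f_j(w)]=\frac{\delta_{ij}}{\langle1\rangle}\Big(\delta(q^{k_j}w/z)K_j^+(w)-\delta(q^{-k_j}w/z)K_j^-(w)\Big).\tag{2.5}$$
In (2.3) and (2.4), $G$ is expanded in $z^{\mp1}$. For $x=e$ (upper sign) and $x=f$ (lower sign) we impose
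$$\begin{aligned}(z-q^{\pm A_{ij}}w)x_i(z)x_j(w)&=(-1)^{|i||j|}(q^{\pm A_{ij}}z-w)x_j(w)x_i(z)&&(A_{ij}\ne0),\\ [x_i(z),x_j(w)]&=0&&(A_{ij}=0),\end{aligned}\tag{2.6}$$
and, for nodes in $J$, the Serre relations
$$\begin{aligned}\mathrm{Sym}_{z_1,z_2}[\![x_i(z_1),[\![x_i(z_2),x_{i\pm1}(w)]\!]]\!]&=0&&(A_{ii}\neq0),\\ \mathrm{Sym}_{z_1,z_2}[\![x_i(z_1),[\![x_{i+1}(w_1),[\![x_i(z_2),x_{i-1}(w_2)]\!]]\!]]\!]&=0&&(A_{ii}=0).\end{aligned}\tag{2.7}$$
Here $[\![X,Y]\!]=XY-(-1)^{|X||Y|}q^{(\alpha,\beta)}YX$ for elements of weights $\alpha,\beta$, with $(\alpha_i,\alpha_j)=A_{ij}$.

For $J=I$ this is the Drinfeld presentation of $U_q(\widehat{sl}(M|N))$ at level $k$ [9]. For $J=\emptyset$ we have $C_{ij}=\langle A_{ij}\rangle$, so $U_\emptyset$ is, up to normalization, the algebra of the bosons $a^i$ of [4, 5]. In general each block carries a quantum affine superalgebra of level $k_j$. A module is *smooth* if every vector is killed by $e_{j,r},f_{j,r},h_{i,r}$ for $r\gg0$.

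### 2.2 Bosons

A *site* carries two signs $s,\sigma$. We put
$$\varepsilon=s\sigma,\qquad\rho=(\sigma+s)/2,\qquad\theta=(\sigma-s)/2.$$
Take bosons with $[\phi_r,\phi_l]=-\varepsilon r\delta_{r+l,0}$, where $\phi_0=-\varepsilon p-\frac12$. The *charge* $p$ is an integer, and $e^Q$ raises it by $1$. Define
$$X_u(z)^{\pm1}=\exp\Big(\pm\sum_{r>0}\frac{q^{ur}}r\phi_{-r}z^r\Big)e^{\pm Q}z^{\pm\phi_0-\varepsilon/2}\exp\Big(\mp\sum_{r>0}\frac{q^{ur}}r\phi_rz^{-r}\Big),$$
$$t^\pm(z)=q^{\mp\varepsilon\phi_0}\exp\Big(\mp\varepsilon\sum_{r>0}\frac{\langle r\rangle}{r}\phi_{\pm r}z^{\mp r}\Big).$$

If $\varepsilon=-1$, the space of the site is $\mathbf C[\phi_{<0},e^{\pm Q}]$, with parity $p$, and we put $\eta=\zeta=1$.

If $\varepsilon=+1$, we add fields $\eta(z)=\sum_{r\ne0}\eta_rz^{-r}$ and $\zeta(z)=\sum_{r\ne0}\zeta_rz^{-r}$. They commute with $\phi$ and $Q$, and their modes anticommute except for $\{\zeta_r,\eta_l\}=[r]\delta_{r+l,0}$. The space of the site is the part of $\mathbf C[\phi_{<0},e^{\pm Q}]\otimes\Lambda(\eta_{<0},\zeta_{<0})$ on which $p=\#\eta-\#\zeta$, declared even. Here $\zeta$ is the $q$-difference of $\xi$ in the usual $\xi$-$\eta$ system, so we work directly on $\ker\eta_0$.

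In both cases we put
$$\gamma_u(z)=X_u(z)\eta(z),\qquad\beta_u(z)=X_u(z)^{-1}\zeta(z),\qquad Y^\pm(z)=X_\rho(z)\eta(q^{\pm\rho}z).$$

### 2.3 Currents

Fix a node $*\in I\setminus J$. It separates a block of length $m$ from a block of length $n$. Put
$$s_a=\nu_{*+1-a},\quad\sigma_b=\nu_{*+b},\quad S_a=\sum_{l\le a}s_l,\quad\Sigma_b=\sum_{l\le b}\sigma_l,\quad\ell=\kappa-S_m-\Sigma_n.$$
The merged block has level $\ell$, and the two old blocks have levels $\ell+\Sigma_n$ and $\ell+S_m$. From now on $e_a,f_a,K_a$ refer to the node $*-a$, and $e_b',f_b',K_b'$ to the node $*+b$.

Let $\mathcal F$ be the graded tensor product of the spaces of $mn$ sites $(a,b)$ with signs $(s_a,\sigma_b)$. In each factor of a formula, $\rho$ and $\theta$ are those of the site of that factor.

A prime denotes the *transposed* formula. In it, rows and columns are exchanged, together with $s\leftrightarrow\sigma$, $S\leftrightarrow\Sigma$, $m\leftrightarrow n$ and $\theta\to-\theta$. Double indices always mean (row, column). Define
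$$\tau^\pm_{ab}(z)=t^\pm_{ab}(q^{\pm(\Sigma_{b-1}+\rho)}z)^{s_a},\qquad R_a^\pm=\prod_b\tau^\pm_{ab},\qquad H^\pm_{ab}(z)=\frac{\tau^\pm_{ab}(z)}{\tau^\pm_{a+1,b}(q^{\mp s_{a+1}}z)},$$
$$d^\pm_{ab}(z)=\frac{\tau^\pm_{ab}(q^{\pm(S_{a-1}-s_a)}z)}{\tau^\pm_{ab}(q^{\pm S_a}z)}=d'^{\pm}_{ab}(z),\qquad D^\pm=\prod_{a,b}d^\pm_{ab},$$
$$\hat\gamma_{ab}(z)=\gamma_\theta^{ab}(q^{\Sigma_{b-1}}z)\prod_{l<b}\tau^+_{al}(z),\qquad\hat\beta_{ab}(z)=\beta_\rho^{ab}(q^{\Sigma_{b-1}}z)\prod_{l<b}\tau^+_{al}(q^{-s_a}z)^{-1},$$
$$\Gamma_{ab}(z)=q^{\sigma_b/2}\,\hat\gamma_{ab}(q^{S_a}z)\prod_{l\le a}\tau'^+_{lb}(q^{\Sigma_b}z).$$
We also need signs, which are the one exception to the transposition rule. Put $c_{ab}=1$. Put $c'_{ab}=s_as_m$ if $\sigma_b\ne\sigma_{b+1}$, and $c'_{ab}=1$ otherwise.

Let $V$ be a smooth $U_J$-module, whose currents we mark with a bar. On $W=V\otimes\mathcal F$ we define, for $1\le a<m$,
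$$K_a^\pm(z)=\bar K_a^\pm(z)\prod_bH^\pm_{ab}(q^{\pm\ell}z),\qquad e_a=\sum_{b=1}^{n+1}E_{ab},\qquad f_a=\sum_{b=1}^{n+1}F_{ab},\tag{2.8}$$
where, for $b\le n$,
$$E_{ab}(z)=c_{ab}\hat\gamma_{ab}(z)\hat\beta_{a+1,b}(z),\qquad E_{a,n+1}(z)=\bar e_a(q^{\Sigma_n}z)\prod_lH^+_{al}(z),$$
$$F_{ab}(z)=s_ac_{ab}\bar K_a^-(z)\prod_{l>b}H^-_{al}(q^{-\ell}z)\cdot\gamma_{-\theta}^{a+1,b}(q^{-\ell-\Sigma_b}z)\,\beta_{-\rho}^{ab}(q^{-\ell-\Sigma_b}z),\qquad F_{a,n+1}=\bar f_a.$$
If the node $*-m$ exists, we put $K_m^\pm(z)=\bar K_m^\pm(z)R_m^\pm(q^{\pm\ell}z)$. The currents $e'_b,f'_b,K'_b$ are given by the transposed formulas. For the new node we put
$$e_*(z)=\beta^{11}_\rho(z),\qquad K_*^\pm(z)=\frac{\bar K_*^\pm(z)\,D^\pm(q^{\pm\ell}z)}{R_1^\pm(q^{\pm(\ell-s_1)}z)\,R_1'^\pm(q^{\pm(\ell-\sigma_1)}z)},\tag{2.9}$$
$$f_*(z)=\frac{q^{-(s_1+\sigma_1)/2}}{\langle1\rangle}\Big(\Phi(q^\ell z)D^+(q^\ell z)K_*^+(z)-K_*^-(z)Y_{11}^-(q^{-\ell}z)\Big).\tag{2.10}$$
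Here $\Phi$ is the fused current
$$\Phi(z)=\prod_{a<m}\pi_{-s_{a+1}}\Big(\frac{z_a}{z_{a+1}}\Big)\prod_{b<n}\pi_{-\sigma_{b+1}}\Big(\frac{z'_b}{z'_{b+1}}\Big)\,e_1(z_1)\cdots e_{m-1}(z_{m-1})\,e'_1(z_1')\cdots e'_{n-1}(z'_{n-1})\,\Gamma_{mn}(z),$$
with $z_m=q^{S_m}z$ and $z_n'=q^{\Sigma_n}z$, evaluated at $z_a=q^{S_a}z$ and $z'_b=q^{\Sigma_b}z$. Section 4 shows that this evaluation is well defined. All remaining currents are those of $V$.

**Theorem 1.** *For every parity sequence, every $k\in\mathbf C$ and every smooth $U_J$-module $V$, these currents make $V\otimes\mathcal F$ a smooth $U_{J\cup\{*\}}$-module.*

*Adding the nodes of $I\setminus J$ in any fixed order therefore gives an exact functor $\mathcal W_J:V\mapsto V\otimes\mathcal F_J$ to smooth $U_q(\widehat{sl}(M|N))$-modules of level $k$. The space $\mathcal F_J$ has one site for each positive root outside the Levi subalgebra.*

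**Corollary 2.** *Let $M,N\ge1$. Let $V_1$ and $V_2$ be smooth modules, graded by the root lattices, over $U_q(\widehat{sl}(M))$ at level $k-N$ and over $U_{q^{-1}}(\widehat{sl}(N))$ at level $-k-M$. Then $U_q(\widehat{sl}(M|N))$ acts at level $k$ on the tensor product of $V_1\otimes V_2$ with a Fock space of $MN+1$ bosons.*

*Proof.* Take the standard parity sequence and $J=I\setminus\{M\}$. All $MN$ sites have $\varepsilon=-1$. After $f_j\to-f_j$ on $V_2$, the two blocks act on $V_1\otimes V_2$.

The matrix $([A_{jl}r])_{j,l\in J}$ is invertible, so we can solve $\sum_jx_j(r)[A_{jl}r]=[A_{Ml}r]$ for $l\in J$. Put $h_{M,r}=\sum_jx_j(r)h_{j,r}+a_r$ with a new boson $a_r$, and let $K_M$ act through the grading. This gives all relations of $U_J$ except (2.2) for $i=j=M$. That relation holds when
$$[a_r,a_{-r}]=-q^{-\kappa r}\frac{[r]^2[\kappa r][(M-N)r]}{r[Mr][Nr]}\qquad(r>0).\qquad\square$$

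For example, the level one Frenkel–Jing module gives a level $2$ bosonization of $U_q(\widehat{sl}(N|1))$ with $2N$ bosons. The realization in [4] uses $N(N+1)$.

## 3. Irreducible modules

We call a $U_J$-module *graded* if it is graded by the negative cone of the affine root lattice, with finite-dimensional components and a nonzero component of degree $0$. The generators $e_{j,r},f_{j,r},h_{i,r}$ have degrees $\alpha_j+r\delta$, $-\alpha_j+r\delta$, $r\delta$, and the degree determines the parity. Irreducibility refers to graded submodules.

For $\mathbf t\in(\mathbf C^\times)^{I\setminus J}$, let $V_{\mathbf t}$ be $V$ with $K_i^\pm(z)$ multiplied by $\mathbf t_i^{\pm1}$ for $i\notin J$.

**Theorem 3.** *Let $k$ be arbitrary and let $V$ be an irreducible graded $U_J$-module. For all $\mathbf t$ outside a countable union of hypersurfaces, $\mathcal W_J(V_{\mathbf t})$ is an irreducible highest weight module. Its character is*
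$$\mathrm{ch}\,V\cdot\prod_\alpha\prod_{r\ge0}\Big((1-\varepsilon_\alpha e^{-\alpha-r\delta})(1-\varepsilon_\alpha e^{\alpha-(r+1)\delta})\Big)^{-\varepsilon_\alpha}.$$
*Here $\alpha$ runs over the positive roots of $sl(M|N)$ outside the Levi subalgebra, and $\varepsilon_\alpha$ is $+1$ for even and $-1$ for odd $\alpha$.*

We note two special cases.

- Let $N\ge2$ and suppose $q^{2\kappa}$ is not a root of unity. Take any irreducible highest weight $U_q(\widehat{sl}(N))$-module of level $k-1$, for instance an integrable one, and tensor it with the Fock space of $N+1$ bosons. For all but countably many twists, the result is an irreducible $U_q(\widehat{sl}(N|1))$-module of level $k$.
- For $J=\emptyset$, $\kappa=0$ and $V=\mathbf C$, we get the quantum form of the Kac–Kazhdan character formula at the critical level. For affine Lie superalgebras that formula is due to Gorelik [10].

## 4. Proof of Theorem 1

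We first verify (2.2), (2.3), (2.5) and the relations among the $e_j$. A vanishing lemma then gives all remaining relations. Every statement below has a transposed version with the same proof.

### 4.1 Regular products

A series of operators is *regular* if it maps $W$ to $W((z_1,\dots,z_r))$. In a regular series one may put $z_l=cz_{l'}$. If the result is zero, the series is $z_l-cz_{l'}$ times a regular series.

Suppose fields $x_{i_l}(z_l)$ pairwise satisfy (2.6). Multiply their product by $z_l-q^{\pm A}z_{l'}$ for all $l<l'$ with $A=A_{i_li_{l'}}\neq0$. This *regularized product* $\mathcal P$ changes only by a sign under reordering. It is regular, because any factor can be moved to the right end. The same argument gives:

**(R)** If $x_{i_l}(z_l)x_{i_{l'}}(z_{l'})$ is already regular and $A\ne0$, then $\mathcal P$ vanishes at $z_l=q^{\pm A}z_{l'}$.

**Lemma 4.** *Given (2.6), each relation (2.7) holds if and only if the regularized product of its fields vanishes on the wheel $z_1=qw$, $z_2=q^{-1}w$. In the quartic case the wheel includes $w_1=w_2=w$.*

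This is the usual wheel condition [11]; the Appendix gives a proof. The variables of a wheel form an oriented cycle along which $z_l=q^Az_{l'}$ with $A=A_{i_li_{l'}}\ne0$. Along the opposite cycle, $z_l=q^{-A}z_{l'}$.

For two fields obeying the upper-sign relation (2.6) with $A=-s$, we write
$$x(z)\circ y(q^sz)=\pi_{-s}(z/w)x(z)y(w)\big|_{w=q^sz}.$$
We shall use $G_u(x)^{-1}=G_{-u}(x)=G_u(1/x)$ and
$$G_s(q^{\pm s}x)G_\sigma(q^{\mp\sigma}x)=G_{s+\sigma}(x),\qquad G_u(x)\pi_u(x)=-\pi_u(1/x),\tag{4.1}$$
$$\frac1{\pi_u(x)}+\frac{G_{-u}(1/x)}{\pi_u(1/x)}=q^{-u/2}\delta(q^{-u}x).\tag{4.2}$$
The two terms of (4.2) are expanded in $1/x$ and in $x$, respectively.

### 4.2 One site

The boson relations give
$$t^\pm(z)X_u(w)=G_1(q^{\mp u}z/w)X_u(w)t^\pm(z),\qquad(t|t)=\varepsilon\langle1\rangle^2,\tag{4.3}$$
$$X_u(z)^\alpha X_v(w)^{\alpha'}=\pi_{u+v}(z/w)^{-\varepsilon\alpha\alpha'}:\!X_u(z)^\alpha X_v(w)^{\alpha'}\!:\qquad(\alpha,\alpha'=\pm1).\tag{4.4}$$
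The normal product is symmetric in its factors, and it is regular up to a factor $(zw)^{1/2}$. For $\alpha'=-\alpha$ its zero mode part is $(z/w)^{\alpha\phi_0}$. For $\varepsilon=1$, the products $\eta(z)\eta(w)$ and $\zeta(z)\zeta(w)$ are regular and antisymmetric. Hence, for both values of $\varepsilon$,
$$[\gamma_u(z),\gamma_{-u}(w)]=[\beta_u(z),\beta_{-u}(w)]=0.\tag{4.5}$$

Put $\omega(w,z)=\pi_1(w/z)\pi_{-1}(w/z)\zeta(w)\eta(z)$ if $\varepsilon=1$, and $\omega=1$ otherwise. The contraction of $\zeta(w)\eta(z)$ is $1/(\pi_1\pi_{-1})$. So $\omega$ is regular and equals $1$ at $w=q^{\pm1}z$.

Let one of $u,v$ be $0$ and the other $\pm1$, and put $\mathcal N(z,w)={:}X_u(z)X_v(w)^{-1}{:}\,\omega(w,z)$. Then
$$\beta_v(w)\gamma_u(z)=\frac{\mathcal N(z,w)}{\pi_{-\varepsilon(u+v)}(w/z)},\qquad\gamma_u(z)\beta_v(w)=\frac{-\varepsilon\,\mathcal N(z,w)}{\pi_{-\varepsilon(u+v)}(z/w)}.\tag{4.6}$$
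Comparing creation, annihilation and zero mode parts gives
$$\mathcal N(z,q^{\pm(u-v)}z)=t^\pm(q^{\mp v}z)^{\varepsilon(u-v)},\tag{4.7}$$
$$q^{\sigma/2}\gamma_\theta(z)\,t^+(q^{\rho+2\theta}z)^\sigma=q^{s/2}\gamma_{-\theta}(q^{2\theta}z)\,t^+(q^\rho z)^s,\tag{4.8}$$
$$q^{-\sigma/2}t^-(q^\theta z)^\sigma\beta_\rho(z)=q^{s/2}\beta_{-\rho}(q^{2\theta}z)\,t^+(q^\theta z)^{-s}.\tag{4.9}$$
By (4.8), $\Gamma_{ab}=\Gamma'_{ab}$.

### 4.3 The relations (2.2) and (2.3)

We write exponentials additively. The substitution $Z^\pm(z)\to Z^\pm(q^{\pm u}z)$ then acts as multiplication by $q^{-u}$ in the pairing. The $\mathcal F$-parts of the Cartan currents are $q^{-\ell}Z_i$, where
$$Z_a=R_a-q^{s_{a+1}}R_{a+1},\quad Z_m=R_m,\quad Z_*=D-q^{s_1}R_1-q^{\sigma_1}R_1',\quad D=\sum_a\langle s_a\rangle q^{-S_{a-1}}R_a.$$
Put $x=q^{-2S_m}$ and $y=q^{-2\Sigma_n}$. From (4.3),
$$(R_a|R_l)=\delta_{al}q^{-s_a}\langle s_a\rangle(1-y),\qquad(R_a|R_b')=(\tau_{ab}|\tau'_{ab})=\langle1\rangle^2q^{-S_a-\Sigma_b},$$
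$$(D|R_a)=\langle1\rangle^2q^{-S_a}(1-y),\qquad(D|D)=\langle1\rangle^2(1-x)(1-y).$$
It follows that $(Z_a|Z_i)=\langle A_{ai}\rangle(1-y)$ for $a<m$ and every node $i$, and that
$$\begin{aligned}(Z_m|Z_m)&=q^{-s_m}\langle s_m\rangle(1-y),\qquad(Z_m|Z'_n)=\langle1\rangle^2q^{-S_m-\Sigma_n},\\(Z_*|Z_m)&=\langle A_{*m}\rangle(1-y)-\langle1\rangle^2q^{-S_m}y,\\(Z_*|Z_*)&=\langle s_1+\sigma_1\rangle-yq^{-s_1}\langle s_1\rangle-xq^{-\sigma_1}\langle\sigma_1\rangle+\langle1\rangle^2xy.\end{aligned}$$
In each case $(Z_i|Z_j)/(xy)$ is the change of the entry $C_{ij}$ in (2.1) when $*$ is added to $J$. Since $q^{-2\ell}=q^{-2\kappa}/(xy)$, this proves (2.2).

We call the factor $\gamma\beta$ in a term $E$ or $F$ its *hop*. We claim:
$$\tau^\pm_{ab}(z)\tau^\pm_{a,b+1}(z)\ \text{ commutes with }H'^+_{ab},\ H'^-_{ab}\text{ and the hops of }E'_{ab},\ F'_{ab}.\tag{4.10}$$
For $H'$ this follows from the value of $(\tau|\tau')$. For a hop at the point $w$, the two sites give mutually inverse factors in (4.3). These are $G_{s_a}(q^{\pm\Sigma_b}z/w)$ and its inverse for $E'$, and $G_{s_a}(q^{\pm(\Sigma_b+s_a)}z/w)$ and its inverse for $F'$. Thus $R_a^\pm$ and $D^\pm$ commute with all terms $E'$ and $F'$.

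Next, conjugation by $R_a^\pm(z)$ multiplies
$$\hat\gamma_{ab}(w)\ \text{ by }\ G_{s_a}(q^{\pm s_a}z/w),\qquad\hat\beta_{ab}(w)\ \text{ by }\ G_{s_a}(z/w)^{-1}.\tag{4.11}$$
For $R^+$ this is (4.3). For $R^-$, let $G(z/w)$ be the asserted function. Column $b$ contributes $G(q^{-2\Sigma_{b-1}}z/w)$, and a column $l<b$ contributes $G(q^{-2\Sigma_{l-1}}z/w)/G(q^{-2\Sigma_l}z/w)$. The product telescopes.

The same telescoping applies to $E_{a,n+1}$. There the last factor is supplied by (2.3) in $V$, at level $\ell+\Sigma_n$.

Now (4.10), (4.11) and (4.1) give (2.3). In particular, $K_*^\pm(q^{\mp\ell}z)$ acts on $e_*(w)=\hat\beta_{11}(w)$ by $G_{s_1}(q^{\pm s_1}z/w)G_{\sigma_1}(q^{\mp\sigma_1}z/w)=G_{A_{**}}(z/w)$.

### 4.4 Rows commute with columns

We show $[e_a,e'_b]=[e_a,f'_b]=0$. These currents share only the four sites $(a+i,b+j)$ with $i,j\in\{0,1\}$, which we denote by $ij$. By (4.10) and its transpose, only terms whose hops lie in this square contribute.

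Write $s,\bar s,\sigma,\bar\sigma$ for $s_a,s_{a+1},\sigma_b,\sigma_{b+1}$. We rescale $z$ and $w$, and drop the signs and the common factors outside the square. The terms become
$$\begin{aligned}
E_0&=\gamma^{00}_\theta(z)\beta^{10}_\rho(z),&E_1&=\gamma^{01}_\theta(q^\sigma z)\beta^{11}_\rho(q^\sigma z)\,t^+_{00}(q^\rho z)^st^+_{10}(q^\theta z)^{-\bar s},\\
E'_0&=\gamma^{00}_{-\theta}(w)\beta^{01}_\rho(w),&E'_1&=\gamma^{10}_{-\theta}(q^sw)\beta^{11}_\rho(q^sw)\,t^+_{00}(q^\rho w)^\sigma t^+_{01}(q^{-\theta}w)^{-\bar\sigma},\\
F'_1&=\gamma^{11}_\theta(q^{-\bar s}w)\beta^{10}_{-\rho}(q^{-\bar s}w),&F'_0&=t^-_{10}(q^{-\rho}w)^\sigma t^-_{11}(q^\theta w)^{-\bar\sigma}\gamma^{01}_\theta(w)\beta^{00}_{-\rho}(w).
\end{aligned}$$
By (4.5), $[E_0,E_0']=[E_0,F_1']=0$.

For the other terms of $[e_a,e_b']$, put $y=q^{\sigma-s}z/w$. Normal ordering the bosons in $E_1E_1'$ gives the factor
$$q^{-\bar s}\pi_{2\bar s}(y)\,\pi_0(y)^{-1}\pi_{\bar s+\bar\sigma}(y)^{-\bar s\bar\sigma}.$$
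If $\bar s=\bar\sigma$, this is $q^{-\bar s}/\pi_0(y)$, and its pole is cancelled by $\zeta\zeta$. Otherwise it is $q^{-\bar s}\pi_{2\bar s}(y)$. In both cases it changes sign under transposition, so $[E_1,E'_1]=0$. By (4.2), (4.6) and (4.7),
$$[E_0,E_1']=q^{\sigma/2}\delta(y)\,\gamma_\theta^{00}(z)\beta_\rho^{11}(q^\sigma z)\,t^+_{00}(q^\rho w)^\sigma t^+_{10}(q^\theta z)^{-\bar s}t^+_{01}(q^{-\theta}w)^{-\bar\sigma}.$$
By (4.8) at the site $00$, this equals its transpose $[E_0',E_1]$.

For $[e_a,f_b']$, put instead $y=q^\sigma z/w$. Ordering the $t^\pm$ in $E_1F_0'$ gives $G_{-s}(q^{-s}y)/G_{-\bar\sigma}(q^{-\bar\sigma}y)$. If $s=\bar\sigma$, this is $1$ and (4.5) applies. Otherwise it turns the factor $\pi_{2\bar\sigma}(y)$ of the site $01$ into $-\pi_{2\bar\sigma}(1/y)$. So $[E_1,F'_0]=0$. Again by (4.2), (4.6) and (4.7),
$$\begin{aligned}[F_0',E_0]&=\delta(y)\,t^-_{11}(q^\theta w)^{-\bar\sigma}\gamma_\theta^{01}(w)\cdot q^{-\sigma/2}t^-_{10}(q^\theta z)^\sigma\beta^{10}_\rho(z)\cdot t^+_{00}(q^\rho z)^s,\\ [E_1,F_1']&=\delta(y)\,t^-_{11}(q^\theta w)^{-\bar\sigma}\gamma_\theta^{01}(w)\cdot q^{\bar s/2}\beta^{10}_{-\rho}(q^{2\theta}z)t^+_{10}(q^\theta z)^{-\bar s}\cdot t^+_{00}(q^\rho z)^s.\end{aligned}$$
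These are equal by (4.9).

Finally, $c_{ab}c_{a,b+1}c'_{ab}c'_{a+1,b}$ equals $-1$ exactly when both nodes are odd. Hence the two surviving terms cancel in each supercommutator.

### 4.5 The relations among the $e_j$

We say that $E_{ab}$ has *label* $b$. In products with the $E_{ab}$, we also treat $\hat\beta_{1b}$ and $\hat\gamma_{mb}$ as terms of label $b$. They belong to the two ends $*$ and $m$ of the chain $*,1,\dots,m$.

*Different labels.* Let $x(z)$ have a smaller label than $y(w)$, and let $A$ be the Cartan entry of their nodes. Then $x(z)y(w)$ is regular. By (4.3), $y(w)x(z)=\pm G_A(w/z)x(z)y(w)$, with the parity sign. This gives (2.6) for the pair. By (R):

**(L)** An iterated fusion $x\circ y\circ\cdots$ of terms vanishes unless the labels weakly decrease.

If the labels on a wheel are not all equal, they increase along some edge of its cycle. The wheel condition then holds by (R).

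*Equal labels.* For the label $n+1$ we use the relations of $V$. For a label $b\le n$ only the hops interact, and (4.6) gives (2.6) for adjacent nodes.

For $E_{ab}(z_1)E_{ab}(z_2)$, multiply the scalar factors (4.4) by the regularizing factor, if there is one. Up to a monomial, the result is the following function of $z_1/z_2$:

| $(\varepsilon_{ab},\varepsilon_{a+1,b})$ | $(+,+)$ | $(-,-)$ | $(+,-)$ or $(-,+)$ |
|---|---|---|---|
| factor | $1/\pi_0$ | $\pi_2\pi_0\pi_{-2}$ | $1$ |

Together with $\eta\eta$ and $\zeta\zeta$, this gives a regular antisymmetric series, which is (2.6).

In the case $(-,-)$ the factor vanishes on the wheel. In the other cases, the wheel product contains $\zeta(w)\eta(z_1)\eta(z_2)$ or $\zeta(z_1)\zeta(z_2)\eta(w)$ at some site, multiplied by $\prod_i(\pi_1\pi_{-1})(z_i/w)$. Each term of the Wick expansion has at most one contraction, so this vanishes on the wheel.

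The same computation for $\beta^{11}_\rho$ alone gives (2.6) for $e_*e_*$, and the cubic relations when $*$ is even.

It remains to treat the quartic wheel $e_*(z_1)e_*(z_2)e_1(w_1)e_1'(w_2)$ for $s_1=-\sigma_1$. Multiply $\mathcal P$ by $q^{\sigma_1}w_1-q^{s_1}w_2$, which is nonzero on the wheel. By Section 4.4, every term is then regular separately. A term with a label greater than $1$ in $e_1$ or in $e_1'$ vanishes by (R). The remaining term contains $\gamma^{11}_\theta(w_1)\gamma^{11}_{-\theta}(w_2)$, which vanishes at $w_1=w_2$ by (4.4).

The currents of the other blocks act only on $V$, and they supercommute with the $e$'s and $f$'s of the merged block. So (2.6) and (2.7) hold for all $e_j$.

Moreover, $\Gamma_{mn}=\Gamma'_{mn}$ is $\hat\gamma_{mn}$ times a factor commuting with all $E_{ab}$, and likewise after transposition. It can therefore serve as the last current of both chains, and $\Phi$ is well defined.

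### 4.6 The relation (2.5)

*The currents $f_a$.* Consider $E_{ab}(z)F_{il}(w)$. For $b<l$ the two terms act on different tensor factors.

For $b>l$, put $x=q^\ell z/w$ and $G=G_{A_{ai}}$. Reversing the order produces:

- $G(q^{2\Sigma_l}x)^{-1}$ from column $l$;
- $G(q^{2\Sigma_{j-1}}x)/G(q^{2\Sigma_j}x)$ from each column $j$ with $l<j<b$;
- $G(q^{2\Sigma_{b-1}}x)$ from column $b$, or from $V$ if $b=n+1$.

The product is $1$, so these terms supercommute. For $b=l$ and $a\ne i$, they supercommute by (4.5) or by the relations of $V$.

For $b=l$ and $a=i$, put
$$\Theta_b=\delta(q^{-\ell-2\Sigma_b}w/z)\,\bar K_a^-(w)\prod_{j>b}H^-_{aj}(q^{-\ell}w)\prod_{j\le b}H^+_{aj}(z).$$
By (4.6), the product of the two hops, including the sign $s_a$, is $-\sigma_b\,\mathcal N\mathcal N/(\pi_1\pi_{-1})$. Then (4.7), and (2.5) in $V$, give
$$\langle1\rangle[E_{ab},F_{ab}]=\Theta_b-\Theta_{b-1}\quad(b\le n),\qquad\langle1\rangle[E_{a,n+1},F_{a,n+1}]=\delta(q^\ell w/z)K_a^+(w)-\Theta_n.$$
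Since $\Theta_0=\delta(q^{-\ell}w/z)K_a^-(w)$, the sum is (2.5). Also $[e_*,f_a]=0$ by (4.5).

*The current $f_*$.* Put
$$\Psi^+(z)=\Phi(z)D^+(z)K_*^+(q^{-\ell}z),\qquad\Psi^-(z)=K_*^-(q^\ell z)Y^-_{11}(z).$$

**(a) $[e_a,\Psi^-]=0$.** Only $a=1$ needs proof. Write $s=s_1$. By (2.3), we must show
$$G_{-s}(w/z)E_{1b}(w)Y_{11}^-(z)=\pm Y_{11}^-(z)E_{1b}(w),$$
with the parity sign. For $b>1$ this is (4.3) for $\tau^+_{11}(w)$. For $b=1$ and $\varepsilon_{11}=-1$, it follows from (4.4) and (4.1). For $b=1$ and $\varepsilon_{11}=1$, (4.2) shows that the difference of the two sides contains $\delta(q^{-s}z/w)\eta(w)\eta(q^{-s}z)=0$.

**(b) $[e_a,\Psi^+]=0$.** Write $s=s_a$, and let $\mathcal P(w,z)$ be the regularized product of $e_a(w)$ with the factors of $\Phi(z)$.

Let $a\geq2$. Then $e_a(w)\Phi(z)$ and $\pm\Phi(z)e_a(w)$ are the two expansions of the same expression:
$$\frac{\mathcal P}{(w-z_a)(w-q^{-2s}z_a)(w-q^{2s}z_a)}\quad(\text{node }a\text{ even}),\qquad\frac{\mathcal P}{(w-z_a)(w-q^{-2s}z_a)}\quad(\text{node }a\text{ odd}).$$
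The numerator vanishes at $w=z_a$ by antisymmetry. The other zeros of the denominators are wheels formed with $z_{a-1}$, with $z_{a+1}$, or with both. There are no poles, so $[e_a,\Phi]=0$. Also $D^+$ and $K_*^+$ commute with $e_a$.

For $a=1$ the factors coming from $z_{a-1}$ are absent. The same zeros show that $e_1(w)\Phi(z)$ is regular and that
$$\pm\Phi(z)e_1(w)=\frac{w-q^sz}{q^sw-z}\,e_1(w)\Phi(z)=G_s(z/w)\,e_1(w)\Phi(z),$$
expanded in $w/z$. The factor $G_{-s}(z/w)$ from $K_*^+$ cancels $G_s(z/w)$.

**(c) The commutators with $e_*$.** By (4.7),
$$E_{a-1,b}(q^{S_{a-1}}z)\circ\Gamma_{ab}(z)=c_{a-1,b}\,\Gamma_{a-1,b}(z)\prod_{l\le b}d^+_{al}(z)^{-1}.\tag{4.12}$$
Comparing modes also gives $\Gamma_{11}d^+_{11}=Y^+_{11}$.

Expand the currents $e'$ in $\Phi$ first. By (L), each surviving term has some $b\le n$ such that the nodes below $b$ have label $m+1$ and the others have label $m$. By the transpose of (4.12), this term is $\hat\gamma_{mb}(q^{S_m}z)$ times factors $(R'^+_l)^{\pm1}$ and a fused product of the $\bar e'_l$. These extra factors supercommute with all $E_{al}$.

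Now expand the $e_a$. By (L), their labels satisfy $b_1\ge\dots\ge b_{m-1}\ge b$. If all these numbers equal $1$, then (4.12) and $c_{a1}=c'_{mb}=1$ show that the term is $Y_{11}^+(z)D^+(z)^{-1}$.

Every other term involves the site $11$ only through $\tau^+_{11}(q^{s_1}z)\tau'^+_{11}(q^{\sigma_1}z)$. This is the inverse of the factor of $D^+(z)K_*^+(q^{-\ell}z)$ at that site. Therefore
$$\Psi^+(z)=Y_{11}^+(z)K_*^+(q^{-\ell}z)+(\text{terms not involving the site }11).$$

We claim that
$$[e_*(w),\Psi^\pm(z)]=q^{\rho_{11}}\delta(z/w)K_*^\pm(q^{\mp\ell}z).\tag{4.13}$$
If $\varepsilon_{11}=-1$, then $K_*^\pm$ commutes with $e_*$, and (4.13) is $\{X_0(w)^{-1},X_0(z)\}=\delta(z/w)$.

If $\varepsilon_{11}=1$, then $\rho=s=s_1$. By (2.3), (4.1) and (4.4), the commutator is ${:}X_s(w)^{-1}X_s(z){:}$, with $K_*^+$ on the right or $K_*^-$ on the left, multiplied by
$$\pm\pi_{2s}\big((w/z)^{\pm1}\big)\{\zeta(w),\eta(q^{\pm s}z)\}=\pi_{2s}\big((w/z)^{\pm1}\big)\frac{\delta(q^{\pm2s}z/w)-\delta(z/w)}{\langle s\rangle}=q^s\delta(z/w).$$
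This proves (4.13) and completes the proof of (2.5).

### 4.7 A vanishing lemma

**Lemma 5.** *Let $Z$ be an operator on $W$ of definite parity. Suppose it is a finite sum of components, each homogeneous for all the charges $p_{ab}$ and each raising at least one of them. If $Z$ supercommutes with $e_*$ and with all $e_a$ and $e_b'$, then $Z=0$.*

*Proof.* By (L) and (4.7),
$$e_*(z)\circ e_1'(q^{\Sigma_1}z)\circ\cdots\circ e'_{b-1}(q^{\Sigma_{b-1}}z)=\pm\hat\beta_{1b}(z).$$
So $Z$ supercommutes with $\hat\beta_{1b}(z)\circ e_1(q^{S_1}z)\circ\cdots\circ e_{a-1}(q^{S_{a-1}}z)$. By (L), all labels in this product are at most $b$.

Grade operators by $\lambda=\sum ab\,p_{ab}$. A term $E_{il}$ with $l\le n$ has degree $-l$. Hence the lowest component of the product is the term with all labels equal to $b$. Up to a sign and a rescaling of $z$, it is
$$B_{ab}(z)=\beta_\rho^{ab}(z)\times(\text{factors }(t^+)^{\pm1}\text{ of other sites}).$$

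Suppose $Z\ne0$, and let $Z_0$ be a nonzero component of lowest $\lambda$-degree. It supercommutes with all $B_{ab}$. Choose a site whose charge $p$ is raised by $Z_0$. For this site write
$$B(z)=\sum_rB_rz^{-r}=\Xi^-(z)\,e^{-Q}z^{\varepsilon p+(1-\varepsilon)/2}\zeta(z)\,\Xi^+(z).$$
Here $\Xi^-$ is an invertible power series in $z$ made of boson creation operators. The series $\Xi^+$ is an invertible power series in $z^{-1}$ made of boson annihilation operators and zero modes.

(i) *A vector $v\in W$ of charge $p>0$ with $B_rv=0$ for all $r\ge0$ is zero.*

Suppose $v\neq0$. Cancel $\Xi^-$ and take the part $v_0\ne0$ of highest degree in the bosons of $\mathcal F$. Then $z^{\varepsilon p+(1-\varepsilon)/2}\zeta(z)v_0\in zW[[z]]$. For $\varepsilon=-1$ this is impossible. For $\varepsilon=1$ it says $\zeta_rv_0=0$ for $r\ge p$. So the only $\eta$-modes in $v_0$ are $\eta_{-1},\dots,\eta_{-p+1}$, which contradicts $\#\eta-\#\zeta=p$.

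(ii) *Every vector of $\mathcal F$ of charge $p<0$ lies in $\sum_{r<0}B_r\mathcal F$.*

Give a monomial at one site the degree $-\varepsilon p^2+2\sum r$, where $-r$ runs over the indices of its creation operators, and add over the sites. This degree is nonnegative and has finite-dimensional components. The mode $B_r$ has degree $-2r-1$.

If (ii) fails, some nonzero homogeneous functional $\mu$ of charge $p$ kills $B_r\mathcal F$ for all $r<0$. Cancel $\Xi^+$ and take the part $\mu_0\neq0$ of highest boson degree. For $\varepsilon=-1$, we find that $\mu_0e^{-Q}z^{-p}$ has no positive powers of $z$, which is absurd. For $\varepsilon=1$, we find $\mu_0e^{-Q}\zeta_{-r}=0$ for $r\ge|p|$. Then $\mu_0$ is supported on monomials with $\#\zeta<|p|$, which is again impossible.

We now show $Z_0(v\otimes u)=0$ by induction on the degree of a monomial $u\in\mathcal F$. If $u$ has charge $p\ge0$, then $Z_0(v\otimes u)$ has positive charge. By induction it is killed by all $B_r$ with $r\geq0$, so it vanishes by (i). If $p<0$, then (ii) reduces the claim to vectors of lower degree. Thus $Z_0=0$, a contradiction. $\square$

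### 4.8 The remaining relations

Let $Z$ be a mode of the difference of the two sides of (2.4) or (2.6) for the $f_j$, or a mode of a wheel specialization of the $f_j$.

Every term of $f_*$ raises the total charge by $1$. For $j\in J$, every term of $f_j-\bar f_j$ preserves the total charge and raises $\lambda$. So every component of $Z$ raises some $p_{ab}$, except the component made only of the $\bar f_j$. That one vanishes by the relations of $V$. By Lemma 5, it suffices to show that $Z$ supercommutes with the $e_i$.

*Relation (2.4).* The Jacobi identity, with (2.2), (2.3) and (2.5), gives
$$[e_i(z),[h_{l,r},f_j(w)]]=-\frac{[A_{lj}r]}{r}w^r[e_i(z),f_j(w)].$$
Similarly $[e_i,K_lf_jK_l^{-1}]=q^{-A_{lj}}[e_i,f_j]$. Hence (2.4) holds.

*Relation (2.6).* The supercommutator with $e_i$ replaces $f_i(w)$ by delta functions times $K_i^\pm(w)$. By (2.4), $K_i^\pm(w)$ satisfies with $f_j$ the relation required of $f_i(w)$, without the parity sign. That sign is supplied by the Leibniz rule. Hence (2.6) holds.

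*Relation (2.7).* Let $\mathcal P$ be the regularized product of the $f_{j_l}(w_l)$. In $[e_i,\mathcal P]$, move each $K^-_i(w_l)$ to the left and each $K_i^+(w_l)$ to the right. Each resulting term is a delta function times a regular series, multiplied by
$$\prod_{l'}(w_l-q^{-A}w_{l'})\qquad\text{or}\qquad\prod_{l'}(w_{l'}-q^{-A}w_l).$$
The products run over $l'\neq l$ with $A=A_{ij_{l'}}\ne0$. Both vanish on a wheel, because each vertex of its cycle has an incoming and an outgoing edge. By Lemmas 5 and 4, (2.7) holds.

All currents are fields, so $W$ is smooth. A homomorphism $\varphi$ of $U_J$-modules induces the homomorphism $\varphi\otimes1$, and exactness is clear. This proves Theorem 1. $\square$

## 5. Proof of Theorem 3

The character of a site is that of a pair of free fermions if $\varepsilon=-1$, by the boson-fermion correspondence. If $\varepsilon=1$, it is that of the $\beta\gamma$ vacuum module, by the Friedan–Martinec–Shenker realization of that module as $\ker\eta_0$ [12]. This gives the character formula.

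For irreducibility, first add one node $*$ with twist $\mathbf t$. Then $\mathbf tf_*(z)$ is proportional to $\mathbf t^2\Psi^+(q^\ell z)-\Psi^-(q^{-\ell}z)$. The other currents depend on $\mathbf t$ only through scalar factors. Let $\mathcal A_0$ be the algebra generated by the modes of $\Psi^-$ and of those other currents. We show that $W$ is irreducible over $\mathcal A_0$. Let $W'$ be a graded invariant subspace.

*Step 1. If the fields $\beta_\rho$ and $Y^-$ of a site preserve $W'$, then all operators on that site do.*

Multiplying $\beta_\rho(w)Y^-(z)$ by a scalar series gives ${:}X_\rho(w)^{-1}X_\rho(z){:}\,\omega(w,q^{-\rho}z)$. Setting $w=q^{-2s}z$, we see that
$$T(z,y)={:}X_\rho(yz)^{-1}X_\rho(z){:}$$
preserves $W'$ for $y=q^{-2s}$. Normal products of this field are obtained in the same way, and they give $y=q^{-2sl}$ for all $l\ge1$.

On a fixed vector, each $z$-mode of $y^{1/2}T(z,y)$ is a Laurent polynomial in $y$. Hence $T(z,y)$ preserves $W'$ for all $y$. Differentiating at $y=1$ shows that all $\phi_r$ preserve $W'$, and therefore so do $e^Q\eta(z)$ and $e^{-Q}\zeta(z)$. These operators act irreducibly on the site, with scalar commutant. So the space of the site is a tensor factor of $W'$.

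*Step 2. This applies to every site.*

For the site $11$ we use $e_*$ and $(K_*^-)^{-1}\Psi^-$. We then proceed column by column.

Suppose that $(a,b)$ and all earlier columns have been treated. The components of $e_a$ and $(K_a^-)^{-1}f_a$ that raise $p_{ab}$ preserve $W'$. Their matrix elements on the treated sites are multiples of
$$\beta_\rho^{a+1,b}(z)\qquad\text{and}\qquad t^-_{a+1,b}(q^{-\theta}z)^{s_{a+1}}\gamma_{-\theta}^{a+1,b}(q^{-\sigma_b}z)\ \propto\ Y^-_{a+1,b}(z),$$
and not all of these multiples vanish. So Step 1 applies to $(a+1,b)$. The transposed argument passes from $(1,b)$ to $(1,b+1)$.

It follows that $W'=V'\otimes\mathcal F$. Taking vacuum matrix elements in $\mathcal F$ shows that $V'$ is a $U_J$-submodule. Hence $W'=0$ or $W'=W$.

*Step 3. Generic twists.*

By Burnside's theorem, graded irreducibility is equivalent to the following condition: for all degrees $\mu,\mu'$, the words in the generators span $\mathrm{Hom}(W_\mu,W_{\mu'})$. For each pair $(\mu,\mu')$, Step 2 provides a minor that witnesses this at $\mathbf t=0$. The minor is polynomial in $\mathbf t$, so it has finitely many zeros. Thus all but countably many $\mathbf t$ give an irreducible $U_{J\cup\{*\}}$-module.

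Twists at the other nodes commute with this step. By iteration, $\mathcal W_J(V_{\mathbf t})$ is irreducible for at least one $\mathbf t\in(\mathbf C^\times)^{I\setminus J}$. Its matrix elements are Laurent polynomials in $\mathbf t$, so the same argument with minors gives irreducibility outside countably many hypersurfaces. A common eigenvector of the $K_i$ in degree $0$ is a highest weight vector. $\square$

## 6. Concluding remarks

We end with comments on related work. Formula (2.8) is an iterated Drinfeld coproduct [13], and the one-row case is modelled on the nested formulas of [3, 4, 5]. When all sites have $\varepsilon=-1$, the commutativity in Section 4.4 is a form of the $(gl_m,gl_n)$ duality of Feigin, Jimbo and Mukhin [14]. Fused currents go back to [15], and our $\Phi$ is modelled on their use in the evaluation maps of quantum toroidal algebras [16]. A partial free field realization of a different kind, for subregular deformed $W$-algebras, is given in [17].

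We have not constructed screening currents or vertex operators for the parabolic realization. Nor have we determined the exceptional twists in Theorem 3.

## Appendix. Proof of Lemma 4

Let $\mathsf p_c^\infty$ and $\mathsf p_c^0$ be the expansions of $1/(z-c)$ at $z=\infty$ and $z=0$. Put $\Delta_c=\mathsf p^\infty_c-\mathsf p_c^0=z^{-1}\delta(c/z)$ and $f\wedge g=f(z_1)g(z_2)-f(z_2)g(z_1)$.

Each monomial in (2.7) equals $\mathcal P$ times an expansion of a rational function, and $\mathcal P$ is antisymmetric in $z_1,z_2$. So the Serre expression is $\pm\mathcal P\,\Omega$ for an antisymmetric homogeneous scalar series $\Omega$. Replacing $q$ by $q^{-1}$ if necessary, we may take the upper sign in (2.6) and the Cartan entries used below.

*Cubic case: $A_{ii}=2$, $A_{i,i\pm1}=-1$.* Put $w=1$, $u=\mathsf p^\infty_{1/q}$, $u'=q\mathsf p^0_q=q\mathsf p^\infty_q-q\Delta_q$ and $\chi=1/((z-q)(z-q^{-1}))$. Then
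$$\frac{u(z_1)u(z_2)-[2]u(z_1)u'(z_2)+u'(z_1)u'(z_2)}{z_1-q^2z_2}=-\langle1\rangle\chi^\infty(z_1)\chi^\infty(z_2)+\chi^\infty(z_1)\Delta_q(z_2)+\Delta_q(z_1)\chi^0(z_2).$$
Antisymmetrizing gives $\Omega=\Delta_q\wedge\Delta_{1/q}/\langle1\rangle$.

*Quartic case: $A_{i,i+1}=-1$, $A_{i,i-1}=1$.* Put $u=\mathsf p^\infty_{w_1/q}$, $u'=q\mathsf p^0_{qw_1}$, $v=\mathsf p^\infty_{qw_2}$ and $v'=q^{-1}\mathsf p^0_{w_2/q}$. Expanding the brackets gives
$$\Omega=(uv-u'v')\wedge(u'v+uv'-[2]uv).$$
By partial fractions, with $1/(w_2-w_1)$ expanded in $w_2/w_1$,
$$u'v+uv'-[2]uv=\frac{qw_1-q^{-1}w_2}{w_2-w_1}(uv-u'v')-\frac{\delta(w_1/w_2)}{w_1}\Delta_{w_1/q}.$$
At $w_1=w_2$ we have $uv-u'v'=(\Delta_{qw_1}-\Delta_{w_1/q})/(\langle1\rangle w_1)$. Hence
$$\Omega=-\frac{\delta(w_1/w_2)}{\langle1\rangle w_1^2}\,\Delta_{qw_1}\wedge\Delta_{w_1/q}.$$

In both cases $\mathcal P\,\Omega=0$ if and only if $\mathcal P$ vanishes on the wheel. $\square$

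## References

1. M. Wakimoto, Commun. Math. Phys. 104 (1986) 605.
2. J. Shiraishi, Phys. Lett. A 171 (1992) 243; A. Matsuo, Commun. Math. Phys. 160 (1994) 33.
3. H. Awata, S. Odake, J. Shiraishi, Commun. Math. Phys. 162 (1994) 61; Lett. Math. Phys. 42 (1997) 271.
4. T. Kojima, *Bosonization and vertex operator of supersymmetry $U_q(\widehat{sl}(N|1))$ for level $k$*, arXiv:1211.2909; J. Math. Phys. 53 (2012) 013515.
5. T. Kojima, *A bosonization of $U_q(\widehat{sl}(M|N))$*, arXiv:1701.03645.
6. B. Feigin, E. Frenkel, Commun. Math. Phys. 128 (1990) 161; E. Frenkel, arXiv:math/0210029.
7. J. de Boer, L. Fehér, *Wakimoto realizations of current algebras: an explicit construction*, arXiv:hep-th/9611083.
8. T. Quella, V. Schomerus, *Free fermion resolution of supergroup WZNW models*, arXiv:0706.0744.
9. H. Yamane, Publ. RIMS 35 (1999) 321.
10. M. Gorelik, *On a generic Verma module at the critical level over affine Lie superalgebras*, arXiv:math/0504253.
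11. B. Enriquez, Transform. Groups 5 (2000) 111; B. Feigin, M. Jimbo, E. Mukhin, arXiv:2306.05223.
12. D. Friedan, E. Martinec, S. Shenker, Nucl. Phys. B 271 (1986) 93.
13. J. Ding, K. Iohara, Lett. Math. Phys. 41 (1997) 181.
14. B. Feigin, M. Jimbo, E. Mukhin, *The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting*, arXiv:1801.08433.
15. J. Ding, S. Khoroshkin, arXiv:math/9804139.
16. K. Miki, arXiv:math/9808023; B. Feigin, M. Jimbo, E. Mukhin, arXiv:1709.01592; L. Bezerra, E. Mukhin, arXiv:1904.07297, arXiv:1912.08729.
17. M. Bershtein, J.-E. Bourgine, E. Fursman, arXiv:2606.30032.
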